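\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathscr S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\usepackage{mathrsfs}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\sgn}{sgn}

\title{Analytic difference operators of arbitrary order: Newton polygons, deficiency indices, and joint eigenfunctions}
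\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop a Hilbert space theory for analytic difference operators of arbitrary order whose coefficients are quotients of exponential polynomials. An index formula in terms of the Newton polygon controls the deficiency indices, which are always finite. Every self-adjoint realization has a unitary eigenfunction transform and no singular continuous spectrum. A joint eigenfunction of two such operators, with algebraically independent eigenvalues and plane wave asymptotics, defines a transform that is isometric up to a term of finite rank. The rank is at most the product of the deficiency indices. As an application, we show that the quantum curves attached to reflexive polygons share an orthonormal eigenbasis with their modular duals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
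The polynomials of the $q$-Askey scheme satisfy three-term recurrences, and their orthogonality is explained by the spectral theory of Jacobi matrices. Lenells and Roussillon \cite{LR} constructed a non-polynomial version of the scheme. Its elements are joint eigenfunctions of \emph{analytic difference operators}, which shift a real variable by $\pm ib$ or $\pm ib^{-1}$. These operators are harder to treat, because a solution can be multiplied by any periodic function and so each eigenvalue equation has infinitely many independent solutions. In \cite[Section 12.2]{LR} the authors ask for a Hilbert space theory of such equations. They also ask whether the existence of a joint eigenfunction forces it to be the kernel of a unitary transform.

Earlier work relies mostly on explicit eigenfunctions. Ruijsenaars \cite{R3} constructed the transform associated with his hypergeometric function, which is the top element of the scheme. The $q$-Toda operator at the bottom was studied in \cite{KLS,FT}, a case with reflection in \cite{HR}, and many-particle transforms in \cite{BK}. Ruijsenaars \cite{R0} also found that the transforms of certain reflectionless operators fail to be isometric by an explicit operator of finite rank. Self-adjointness questions for a pair of $q$-commuting operators are treated in \cite{W,OS}. Operators of higher order arise by quantizing mirror curves \cite{GHM}. Several positive families of these are known to have discrete spectrum \cite{KM,LST}.

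The goal of this paper is a theory that needs neither explicit solutions nor positivity, and that holds in any order and for any step sizes. Its basic object is the Newton polygon $\Delta$ of a finite sum $P=\sum c_me^{2\pi(m_1x+m_2p)}$, where $p=(2\pi i)^{-1}\partial_x$. Each edge of $\Delta$ carries an exponential polynomial. If none of these vanishes on the relevant horizontal line, then $P$, acting on $L^2(\R)$ with its natural target space, is Fredholm and
\[
\ind P=\area(\Delta)+\sum_{\text{edges}}(\text{winding number of the edge polynomial}),
\]
see Theorem \ref{thmindex}. We draw four consequences.

First, a symmetric operator with the coefficients described below has finite deficiency indices (Theorem \ref{thmdef}). If there are no denominators, they equal $(Z\pm\kappa)/2$, where $Z$ counts zeros of the edge polynomials in explicit strips and $\kappa\in\{-1,0,1\}$. This gives a necessary and sufficient condition for essential self-adjointness.

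Second, every self-adjoint realization has a unitary eigenfunction expansion. There is no singular continuous spectrum, and the multiplicity of the continuous spectrum can be read off from the edges (Theorem \ref{thmexp}).

Third, we answer the question about joint eigenfunctions for kernels with plane wave asymptotics. The transform is always isometric up to a term of finite rank, and this rank is at most the product of the deficiency indices of the two operators (Theorem \ref{thmjoint}). The anomaly found in \cite{R0} is thus the only kind of failure of isometry that can occur. It is absent as soon as one of the two operators is essentially self-adjoint.

Fourth, we prove that joint eigenfunctions exist for polygons whose edges have lattice distance at most one from the origin (Theorem \ref{thmmod}). The companion operator is the modular dual in the sense of Faddeev \cite{F}. For mirror curves this duality was used, for complex $b$ or non-rigorously, in \cite{KS,Z}.

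The method adapts the analysis of elliptic operators on cylindrical ends \cite{K,LM,M}, and the index formula is modeled on \cite{APS}. Here the ends are rays in phase space, one for each edge of $\Delta$. We localize to them with coherent states, which were applied to functional-difference operators in \cite{LST}. Newton polygons also govern index theorems for $q$-difference operators with $|q|\neq1$ on spaces of power series \cite{B}. We do not try to identify the eigenfunctions in closed form.

\subsection{Organization of the paper}
Section \ref{secW} introduces the spaces on which everything is built. The index formula is proved in Section \ref{secindex}. Deficiency indices, eigenfunction expansions, and joint eigenfunctions are treated in Sections \ref{secdef}, \ref{secexp}, and \ref{secjoint}. Section \ref{secmod} contains the application to modular duality, and Section \ref{secpersp} lists some open problems.

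\subsection{Standing assumption}
An \emph{exponential polynomial} is a finite sum $\sum c_je^{t_jx}$ with $c_j\in\C$ and $t_j\in\R$. We write $\bar f(x)=\overline{f(\bar x)}$ and $e^{ib\partial}f(x)=f(x+ib)$. Inner products are linear in the first argument.

\begin{assumption}[The operator $H$]\label{assH}
The operator $H$ is not a constant and is a finite sum
\begin{equation}\label{defH}
H=\sum_j e^{ib_j\partial/2}\,a_j(x)\,e^{ib_j\partial/2},
\end{equation}
where the $b_j$ are distinct real numbers and each $a_j$ is a quotient of exponential polynomials with $\bar a_j=a_j$.
\end{assumption}

The form \eqref{defH} says precisely that $H$ is formally symmetric on $L^2(\R)$. We call $H$ \emph{polynomial} if all $a_j$ are exponential polynomials.

For example, in the notation of \cite[Section 3]{LR}, the Askey--Wilson operator $H_{\mathcal R}$ is formally conjugate to
\begin{equation}\label{AW}
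e^{ib\partial/2}a(x)e^{ib\partial/2}+e^{-ib\partial}+H^0_{\mathcal R}(x),\qquad a(x)=H^+_{\mathcal R}(x-\tfrac{ib}2)H^+_{\mathcal R}(-x-\tfrac{ib}2),
\end{equation}
compare \cite{R2}. Both $a$ and $H^0_{\mathcal R}$ are real on $\R$ for the real parameters of \cite{LR}. Reality survives the confluent limits, so in this gauge Assumption \ref{assH} also covers the second-order operators at the lower levels of the scheme.

\section{The spaces $\W_\varphi$}\label{secW}

The operators of this paper act boundedly on a scale of Hilbert spaces with exponential weights in phase space. In this section, we define these spaces and establish two lemmas on localization.

\subsection{Definition}
For $m\in\R^2$, let $X^m=e^{2\pi(m_1x+m_2p)}$, so that
\[
(X^mf)(x)=e^{2\pi m_1(x-im_2/2)}f(x-im_2),\qquad X^mX^n=e^{i\pi(m_1n_2-m_2n_1)}X^{m+n}.
\]
Let $\cA$ be the algebra of finite sums $P=\sum c_mX^m$, with involution $P^*=\sum\bar c_mX^m$. The polynomial operators $H$ are the nonconstant elements of $\cA$ with real coefficients.

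For $z\in\R^2$, put $\omega_z(x)=2^{1/4}e^{2\pi iz_2(x-z_1/2)}e^{-\pi(x-z_1)^2}$. The transform $Vf(z)=\langle f,\omega_z\rangle$ is an isometry from $L^2(\R)$ into $L^2(\R^2)$. A Gaussian integral gives
\begin{equation}\label{gauss}
|\langle X^m\omega_w,\omega_z\rangle|=e^{\pi|m|^2/2}e^{\pi m\cdot(z+w)}e^{-\pi|z-w|^2/2}\le C_m\,e^{2\pi m\cdot z}e^{-|z-w|^2}.
\end{equation}

A \emph{weight} is a continuous function $\varphi:\R^2\to\R$ which is linear on each of finitely many sectors with vertex $0$ that cover the plane. In a formula for a weight, a vector $m$ stands for $m\cdot z$ and a number $\eps$ stands for $\eps(|z_1|+|z_2|)$. The value of the latter at a unit vector $\nu$ is written $\eps_\nu$. Let $\W_\varphi$ be the completion of the span of the $\omega_z$ in the norm $\|e^{2\pi\varphi}Vf\|_{L^2(\R^2)}$, and put
\[
\cS=\bigcap_\varphi\W_\varphi,\qquad \cS'=\bigcup_\varphi\W_\varphi .
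\]
The $\W_\varphi$ are modulation spaces, see \cite[Chapter 11]{G}.

Since weights are Lipschitz, \eqref{gauss} and Schur's test show that $VV^*$ is a bounded projection on $L^2(e^{4\pi\varphi}dz)$, and $V$ identifies $\W_\varphi$ with its range. Hence $\W_0=L^2(\R)$, the dual of $\W_\varphi$ is $\W_{-\varphi}$, and $\cS$ is dense in each $\W_\varphi$. For the same reason,
\begin{equation}\label{iso}
X^m:\W_\varphi\to\W_{\varphi-m}\quad\text{is an isomorphism.}
\end{equation}
The inversion formula $f=\int Vf(z)\,\omega_z\,dz$ and a contour shift show that $\cS$ consists of the entire functions which decay faster than any exponential in every horizontal strip. Equations in $\cS'$ are understood by duality.

Rotations of $\R^2$ are implemented by fractional Fourier transforms, which rotate $m$, $z$, and the weights simultaneously. When we work in the direction of a unit vector $\nu$, we always rotate so that $\nu=(1,0)$.

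Let $\hat f(t)=\int f(x)e^{-2\pi ixt}dx$. Then $\int|Vf|^2dz_1=(|\hat f|^2*\omega_0^2)(z_2)$. Together with \eqref{iso}, this gives
\begin{equation}\label{model}
\|f\|^2_{\W_\varphi}\asymp\int_\R|\hat f(t+iy)|^2e^{4\pi\varkappa(t)}\,dt,\qquad f\in\cS,\quad\text{if }\varphi(z)=yz_1+\varkappa(z_2).
\end{equation}

\subsection{Localization}
A \emph{cutoff} is a smooth function $\chi$ on $\R^2$ which is homogeneous of degree zero for $|z|\ge1$. Put $L_\chi=V^*\chi V$.

\begin{lemma}\label{lemloc}
Let $\chi,\chi'$ be cutoffs, with $\chi$ supported in a closed cone $\Gamma$. Let $\varphi,\theta$ be weights with $\varphi\le\theta$ on $\Gamma$.
\begin{enumerate}[\upshape(a)]
\item $L_\chi:\W_\theta\to\W_\varphi$ is bounded. It is compact if $\varphi<\theta$ on $\Gamma\setminus\{0\}$.
\item $[X^m,L_\chi]:\W_\theta\to\W_{\varphi-m}$ is compact.
\item $L_{\chi'}L_\chi-L_{\chi'\chi}$ is compact on $\W_\varphi$.
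\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{gauss} with $m=0$. In the strict case the weighted kernel is Hilbert--Schmidt.

For (b), let $K=VX^mV^*$. Then $[X^m,L_\chi]=V^*[K,\chi]V$. The kernel $K(z,w)(\chi(w)-\chi(z))$ vanishes unless $z$ or $w$ lies in $\Gamma$, and $|\chi(w)-\chi(z)|\le C(1+|z-w|)^2/(1+|z|)$. After the weights are inserted, the kernel is therefore $O\big((1+|z|)^{-1}e^{-|z-w|^2/2}\big)$. Such a kernel defines a compact operator.

The same estimate with $m=0$ proves (c), since the operator in (c) equals $V^*\chi'[VV^*,\chi]V$.
\end{proof}

For a unit vector $\nu$, a number $\zeta\in\C$, and an integer $k\ge0$, define the \emph{quasi-mode}
\[
q(\nu,\zeta,k)=L_\chi u,\qquad u=x^ke^{2\pi i\zeta x}\quad\text{(after rotating $\nu$ to $(1,0)$)}.
\]
Here $\chi$ is a cutoff which, for $|z|\ge1$, equals $1$ in a cone around $\nu$ and $0$ in a cone around $-\nu$.

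\begin{lemma}\label{lemq}
Let $\theta$ be a weight.
\begin{enumerate}[\upshape(a)]
\item Modulo $\cS$, a quasi-mode is independent of $\chi$, and $X^mL_\chi u=L_\chi X^mu$.
\item If $\theta(\nu)<\im\zeta$, then $q(\nu,\zeta,k)\in\W_\theta$.
\item If a linear combination of quasi-modes with distinct labels $(\nu,\zeta,k)$ lies in $\W_\theta$, then $\theta(\nu)<\im\zeta$ for each term with nonzero coefficient.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{Vu}
Vu(z)=2^{1/4}e^{-i\pi z_1z_2}\,e^{2\pi i\zeta z_1}\,e^{-\pi(z_2-\zeta)^2}\,(z_1^k+\cdots),
\end{equation}
where the dots stand for a polynomial in $z$ of lower degree in $z_1$. Thus $Vu=O(e^{-c|z|^2})$ outside any two cones around $\pm\nu$, which proves the first claim in (a). For large $w$ in narrow cones around $\pm\nu$, we have $\chi(z)=\chi(w)$ unless $|z-w|\ge c|w|$. Hence $[K,\chi]Vu=O(e^{-c'|z|^2})$, which proves the second claim.

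On the support of $\chi$ we have $z_1\ge-C(1+|z_2|)$ and $\theta(z)\le\theta(\nu)z_1+C(1+|z_2|)$. So \eqref{Vu} gives (b).

For (c), fix $\nu$ and let $f$ be the linear combination. By Fubini's theorem, $e^{2\pi\theta(\nu)z_1}Vf(z_1,z_2)$ is square integrable over $z_1>0$ for almost every $z_2$. On such a half-line, quasi-modes in other directions contribute $O(e^{-cz_1^2})$. Those in the direction $\nu$ contribute \eqref{Vu}, up to an error of the same size. A sum $\sum p_\zeta(z_1)e^{2\pi i\zeta z_1}$ with nonzero polynomials $p_\zeta$ is square integrable on a half-line with this weight only if all $\im\zeta>\theta(\nu)$.
\end{proof}

\section{The index}\label{secindex}

In this section, we show that every nonzero element of $\cA$ is Fredholm for generic weights. We then describe how solutions behave when the weight is changed, and compute the index.

\subsection{Edge polynomials and exponents}
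Let $P=\sum_{m\in M}c_mX^m$, where $M$ is finite and $c_m\ne0$ at the vertices of the \emph{Newton polygon} $\Delta=\operatorname{conv}M$. The support function $h(z)=\max_{m\in M}m\cdot z$ is a weight. By \eqref{iso}, $P:\W_\varphi\to\W_{\varphi-h}$ is bounded.

For a unit vector $\nu$, let $\tau$ be its rotation by $+\pi/2$ and define
\begin{equation}\label{defsigma}
s_\nu(\zeta)=\sum_{m\cdot\nu=h(\nu)}c_me^{2\pi(m\cdot\tau)\zeta},\qquad \sigma_\nu(\zeta)=s_\nu\big(\zeta-\tfrac i2h(\nu)\big).
\end{equation}
The part $P_\nu$ of $P$ with $m\cdot\nu=h(\nu)$ equals $e^{2\pi h(\nu)x}\sigma_\nu(p)$. We call the zeros of $\sigma_\nu$ the \emph{exponents} of $P$ in the direction $\nu$. Each horizontal strip contains finitely many. There are none unless $\nu$ is the outer normal of an edge of $\Delta$; a segment is considered to have two edges.

Sums over $\nu$ will run over the edge normals. If $\ell_\nu$ is the length of the edge, then $\area(\Delta)=\frac12\sum_\nu\ell_\nu h(\nu)$. A weight $\varphi$ is \emph{regular} if no exponent in any direction $\nu$ satisfies $\im\zeta=\varphi(\nu)$.

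Let $d\in(0,\infty]$ be the least positive value of $h(\nu)-m\cdot\nu$, for $m\in M$ and edge normals $\nu$. Let $P'$ be any operator supported in $M$, with functions $\sigma'_\nu$ formed as in \eqref{defsigma} using the same $h$. By Lemma \ref{lemq}(a,b), whenever $\nu$ is an edge normal and $\theta(\nu)<\im\zeta+d$,
\begin{align}
&P'q(\nu,\zeta,k)\in\W_{\theta-h}\quad\text{if $\sigma'_\nu$ vanishes at $\zeta$ to order $>k$},\label{Pq}\\
&P'q(\nu,\zeta,0)-\sigma'_\nu(\zeta)\,q(\nu,\zeta-ih(\nu),0)\in\W_{\theta-h}.\label{Pq0}
\end{align}

\subsection{Fredholm property and asymptotics}

\begin{proposition}\label{propF}
If $\varphi$ is regular, then $P:\W_\varphi\to\W_{\varphi-h}$ is Fredholm.
\end{proposition}
\begin{proof}
Fix $\nu$. Near the ray through $\nu$, the weight $\varphi$ agrees with a weight $\varphi_\nu=\varphi(\nu)z_1+\varkappa(z_2)$. Likewise, $h$ agrees with the support function $h_\nu=h(\nu)z_1+\varkappa'(z_2)$ of the face of $\Delta$ in the direction $\nu$. Regularity gives $|\sigma_\nu(t+i\varphi(\nu))|\asymp e^{2\pi\varkappa'(t)}$ for $t\in\R$. By \eqref{iso} and \eqref{model}, $P_\nu:\W_{\varphi_\nu}\to\W_{\varphi_\nu-h_\nu}$ is an isomorphism. For $f\in\cS$, its inverse is
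\begin{equation}\label{Rnu}
(R_\nu f)(x)=\int_{\im\zeta=\varphi(\nu)}e^{2\pi i\zeta x}\,\frac{\hat f_1(\zeta)}{\sigma_\nu(\zeta)}\,d\zeta,\qquad f_1=e^{-2\pi h(\nu)x}f.
\end{equation}

Choose a narrow closed cone $\Gamma_\nu$ around $\nu$ on which $\varphi=\varphi_\nu$ and $h=h_\nu$. We also require $m\cdot z<h(z)$ on $\Gamma_\nu\setminus\{0\}$ for all $m\in M$ off the face. The interiors of finitely many $\Gamma_{\nu_j}$ cover $\R^2\setminus\{0\}$, and every edge normal is among the $\nu_j$. Take cutoffs $\chi_j,\chi_j'$ supported in $\Gamma_{\nu_j}$ such that $\chi_j'\chi_j=\chi_j$ and $\sum\chi_j=1$ for $|z|\ge1$. By Lemma \ref{lemloc}(a),
\begin{equation}\label{param}
R^\varphi=\sum_jL_{\chi_j'}R_{\nu_j}L_{\chi_j}:\ \W_{\varphi-h}\to\W_\varphi
\end{equation}
is bounded. By Lemma \ref{lemloc}(a,b), we may replace $PL_{\chi'_j}$ by $L_{\chi'_j}P_{\nu_j}$ and $L_{\chi_j}P$ by $P_{\nu_j}L_{\chi_j}$ modulo compact operators. Hence both $PR^\varphi$ and $R^\varphi P$ equal $\sum L_{\chi_j'}L_{\chi_j}$ modulo compact operators. By Lemma \ref{lemloc}(c), this sum is the identity modulo a compact operator.
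\end{proof}

We denote the index by $\ind_\varphi P$.

\begin{proposition}\label{propA}
Let $\varphi\le\theta$ be regular weights. Let $\cQ$ be the span of the $q(\nu,\zeta,k)$, where $\zeta$ is an exponent in the direction $\nu$ of multiplicity $>k$ and $\varphi(\nu)<\im\zeta<\theta(\nu)$. Suppose that $\theta(\nu)<\im\zeta+d$ for all these exponents. Then
\[
\ind_\varphi P=\ind_\theta P+\dim\cQ,
\]
and every $u\in\W_\varphi$ with $Pu\in\W_{\theta-h}$ belongs to $\W_\theta\oplus\cQ$.
\end{proposition}
\begin{proof}
Suppose a Fredholm operator $T:Y_1\to Y_1'$ restricts to a Fredholm operator $Y_0\to Y_0'$ between continuously embedded spaces, with $Y_0'$ dense in $Y_1'$. The induced map of kernels is injective, and the induced map of cokernels is onto. So the index of the restriction is at most that of $T$, with equality only if both maps are bijective. We apply this observation twice.

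By Lemma \ref{lemq}, $\W_\theta\oplus\cQ$ is a direct sum inside $\W_\varphi$. By \eqref{Pq}, $P$ maps it to $\W_{\theta-h}$, with index $\ind_\theta P+\dim\cQ$. Hence
\begin{equation}\label{ineq}
\ind_\theta P+\dim\cQ\le\ind_\varphi P .
\end{equation}

Now construct $R^\varphi$ and $R^\theta$ with the same cutoffs, and use the $\chi_j'$ to define the quasi-modes. Shifting the contour in \eqref{Rnu} shows that $R^\varphi-R^\theta$ maps $\cS$ into $\cQ$. By density, it maps $\W_{\theta-h}$ boundedly into $\cQ$. So $R^\varphi$ restricts to an operator $\W_{\theta-h}\to\W_\theta\oplus\cQ$ of index $-\ind_\theta P-\dim\cQ$. This is at most $\ind R^\varphi=-\ind_\varphi P$, so \eqref{ineq} is an equality.

The kernels and cokernels of $P$ on $\W_\theta\oplus\cQ$ and on $\W_\varphi$ therefore coincide. This is the last assertion.
\end{proof}

\begin{lemma}\label{lemdecay}
The solutions of $Pu=0$ in $L^2(\R)$ form a space of finite dimension. For small $\eps>0$, every $u\in L^2(\R)$ with $Pu\in\cS$ lies in $\W_\eps$.
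\end{lemma}
\begin{proof}
Take $\eps<d/3$ so small that all exponents with $|\im\zeta|\le\eps_\nu$ are real. Apply Proposition \ref{propF} with $\varphi=-\eps$, and Proposition \ref{propA} with $\varphi=-\eps$ and $\theta=\eps$. The component of $u$ in $\cQ$ lies in $L^2(\R)$, so it vanishes by Lemma \ref{lemq}(c).
\end{proof}

\subsection{The index formula}
If $\sigma_\nu$ has no zeros on the line $\im\zeta=y$, put
\[
w_\nu(y)=\frac1{2\pi}\Big[\arg\sigma_\nu(t+iy)\Big]_{t=-\infty}^{t=+\infty}.
\]
The limits exist because the two vertex terms dominate as $t\to\pm\infty$. In general $w_\nu(y)$ is not an integer.

\begin{theorem}[Index formula]\label{thmindex}
For every regular weight $\varphi$,
\begin{equation}\label{index}
\ind_\varphi P=\area(\Delta)+\sum_\nu\Big(w_\nu(\varphi(\nu))-\ell_\nu\varphi(\nu)\Big).
\end{equation}
\end{theorem}
\begin{proof}
Put $N_\nu(y)=w_\nu(y)-\ell_\nu y+\frac12\ell_\nu h(\nu)$. We must show that $I(P)=\ind_\varphi P-\sum_\nu N_\nu(\varphi(\nu))$ is zero.

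By the argument principle, the number of exponents with $y_1<\im\zeta<y_2$ is $N_\nu(y_1)-N_\nu(y_2)$. Any two regular weights can be reached from a common smaller one by small increasing steps through regular weights. So Proposition \ref{propA} shows that $I(P)$ is independent of $\varphi$.

Let the edge with normal $\nu$ run counterclockwise from $v$ to $v'$. Then $N_\nu\equiv(\arg c_{v'}-\arg c_v)/2\pi$ modulo $\Z$. These terms cancel around $\Delta$, so $I(P)$ is an integer. For fixed regular $\varphi$, both the index and the $N_\nu$ are continuous in the coefficients $c_m$. The set of coefficient vectors in $\C^M$ that are nonzero at the vertices is connected. Hence $I$ is constant on it, and in particular $I(P^*)=I(P)$.

On the other hand, the functions \eqref{defsigma} for $P^*$ are
\begin{equation}\label{adj}
\sigma^*_\nu(\zeta)=\overline{\sigma_\nu(\bar\zeta+ih(\nu))},
\end{equation}
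which gives $N^*_\nu(h(\nu)-y)=-N_\nu(y)$. By duality, $\ind_{h-\varphi}P^*=-\ind_\varphi P$. Thus $I(P^*)=-I(P)$, and so $I(P)=0$.
\end{proof}

\section{The deficiency indices}\label{secdef}

In this section, we turn the expression $H$ of Assumption \ref{assH} into a symmetric operator and study its deficiency indices.

\subsection{The symmetric operator}
Choose a nonzero exponential polynomial $B(x)$ such that $A=HB$ belongs to $\cA$. A product of shifted denominators of the $a_j$ will do. For polynomial $H$ we take $B=1$ unless stated otherwise. Formal symmetry gives $A^*B=B^*A$. Hence
\[
H_B:Bf\mapsto Af,\qquad f\in\cS,
\]
is a densely defined symmetric operator on $L^2(\R)$. We have $H_B^*u=v$ if and only if $A^*u=B^*v$ in $\cS'$. Put
\[
P_\lambda=A^*-\lambda B^*,\qquad n_\pm=\dim\{u\in L^2(\R):P_{\pm i}u=0\}.
\]
The numbers $n_\pm$ are the deficiency indices of $H_B$.

From now on, $M$ is the union of the supports of $A$ and $B$, and $\Delta$, $h$, $d$ refer to this set. For each unit vector $\nu$, let $\alpha_\nu,\beta_\nu,\alpha^*_\nu,\beta^*_\nu$ be the functions $\sigma_\nu$ of $A,B,A^*,B^*$. The terms of $A^*B=B^*A$ of top degree in the direction $\nu$ give
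\begin{equation}\label{defF}
F_\nu(\zeta):=\frac{\alpha_\nu(\zeta+ih(\nu))}{\beta_\nu(\zeta+ih(\nu))}=\frac{\alpha^*_\nu(\zeta)}{\beta^*_\nu(\zeta)},
\end{equation}
where $F_\nu\equiv\infty$ is allowed. By \eqref{adj}, $F_\nu$ maps $\R$ into $\R\cup\{\infty\}$.

If $\nu$ is not an edge normal, then $F_\nu$ is a constant, namely the ratio of the coefficients of $A$ and $B$ at a vertex. So $P_\lambda$ has Newton polygon $\Delta$ for all nonreal $\lambda$.

\subsection{The formula}
Suppose that $H$ is polynomial. Then $\Delta$ is the convex hull of $0$ and the support of $H$. Let $s_\nu$ be formed from the coefficients $c_m$ of $H$, and put
\[
Z=\sum_{\nu:\,h(\nu)>0}\#\big\{\zeta: s_\nu(\zeta)=0,\ |\im\zeta|<\tfrac12h(\nu)\big\},
\]
where zeros are counted with multiplicity. If $\Delta$ is a segment or contains $0$ in its interior, put $\kappa=0$. Otherwise the edges through $0$ form a path, running counterclockwise from a vertex $v_-$ to a vertex $v_+$. In that case put $\kappa=\frac12(\sgn c_{v_+}-\sgn c_{v_-})$.

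\begin{theorem}[Deficiency indices]\label{thmdef}
Suppose that Assumption \ref{assH} holds.
\begin{enumerate}[\upshape(i)]
\item The deficiency indices of $H_B$ are finite.
\item If $B=1$ or $0$ is an interior point of $\Delta$, then $n_\pm=\area(\Delta)+\sum_\nu w_\nu(0+)$, where the $w_\nu$ are those of $P_{\pm i}$.
\item If $H$ is polynomial and $B=1$, then
\[
n_\pm=\frac{Z\pm\kappa}{2}.
\]
In particular, $H$ has self-adjoint extensions if and only if $\kappa=0$. It is essentially self-adjoint on $\cS$ if and only if $Z=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\lambda=\pm i$ and let $\eps>0$ be small. Lemma \ref{lemdecay} proves (i). It also shows that $n_\pm$ is the dimension of the kernel of $P_\lambda$ on $\W_\eps$. By Theorem \ref{thmindex}, part (ii) follows once we know that the cokernel vanishes.

So let $u\in\W_{h-\eps}$ satisfy $Au=\bar\lambda Bu$. By Proposition \ref{propA}, $u\in\W_{h+\eps}\oplus\cQ$, where $\cQ$ comes from zeros of $\alpha_\nu-\bar\lambda\beta_\nu$ on the lines $\im\zeta=h(\nu)$. There $\alpha_\nu/\beta_\nu$ is real or infinite. So both $\alpha_\nu$ and $\beta_\nu$ vanish at such a zero to at least its multiplicity. By \eqref{Pq}, $Au$ and $Bu$ lie in $\W_\eps$. All pairings in
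\[
\langle Au,Bu\rangle=\langle u,A^*Bu\rangle=\langle u,B^*Au\rangle=\langle Bu,Au\rangle
\]
are therefore defined. Since $\lambda$ is not real, $Bu=0$. If $B=1$ we are done. If $0$ is interior to $\Delta$, then $u\in L^2(\R)$, and again $u=0$.

To prove (iii), write $n_\pm=\sum_\nu N_\nu(\eps_\nu)$ as in the proof of Theorem \ref{thmindex}. If $h(\nu)>0$, then $\lambda$ does not occur in $\sigma_\nu$, and \eqref{adj} gives $N_\nu(h(\nu)-y)=-N_\nu(y)$. Hence $2N_\nu(\eps_\nu)$ is the number of exponents with $0<\im\zeta<h(\nu)$. These edges contribute $Z/2$.

If $h(\nu)=0$, then $\sigma_\nu=s_\nu\mp i$ with $s_\nu$ real on $\R$. So $N_\nu(\eps_\nu)$ is the increment of $\arg(s_\nu(t)\mp i)/2\pi$ along $\R$. For a segment the two increments cancel. Otherwise they telescope along the path from $v_-$ to $v_+$. At the ends of this path $s_\nu$ tends to $(\sgn c_{v_-})\infty$ and $(\sgn c_{v_+})\infty$, so the total is $\pm\kappa/2$.
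\end{proof}

\begin{remark}\upshape
Let $H=\sum_{m\in\Z^2}c_mX^{bm}$ be a quantum curve with $\hbar=2\pi b^2$. Consider an edge at lattice distance $k\ge1$ from the origin, and let $p(Y)$ be the polynomial whose coefficients are the $c_m$ along that edge. Its contribution to $Z$ is
\[
\#\{\xi\in\C:\ p(e^\xi)=0,\ |\im\xi|<\pi b^2k\}.
\]
For small $b$, only the positive roots of $p$ count. The other roots enter one after another as $b$ grows.
\end{remark}

\section{The eigenfunction transform}\label{secexp}

In this section, we diagonalize an arbitrary self-adjoint extension $\hat H$ of $H_B$. The continuous spectrum comes from the edges on which $F_\nu$ is not constant. We call these edges \emph{open}. For polynomial $H$ they are the edges through the origin, and there $F_\nu=s_\nu$.

Let $\mathcal T\subset\R$ consist of the finite values among the following: the values of the constant functions $F_\nu$, and the numbers $F_\nu(t)$ for open edges, where $t\in\R$ is a critical point of $F_\nu$ or a common zero of $\alpha_\nu^*$ and $\beta_\nu^*$. The set $\mathcal T$ is finite. For $\lambda\in\R\setminus\mathcal T$, put
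\[
\mu(\lambda)=\tfrac12\,\#\{(\nu,t):\ \text{$\nu$ is the normal of an open edge},\ t\in\R,\ F_\nu(t)=\lambda\}.
\]

\begin{theorem}[Eigenfunction expansion]\label{thmexp}
Suppose that Assumption \ref{assH} holds, and let $\hat H$ be a self-adjoint extension of $H_B$.
\begin{enumerate}[\upshape(i)]
\item $\hat H$ has no singular continuous spectrum. Its eigenvalues have finite multiplicity and no finite accumulation point outside $\mathcal T$. Each eigenfunction lies in $\W_\eps$ for some $\eps>0$.
\item For $\lambda$ outside a closed countable set, $\mu(\lambda)$ is an integer, and there are solutions $\psi_1(\lambda),\dots,\psi_{\mu(\lambda)}(\lambda)\in\cS'$ of $P_\lambda\psi=0$ with the following property. The map
\[
g\mapsto\big(\langle g,\psi_j(\lambda)\rangle\big)_{j=1}^{\mu(\lambda)},\qquad g\in\cS,
\]
extends to an operator which vanishes on the eigenfunctions and is unitary from the continuous subspace of $\hat H$ onto $\int^\oplus\C^{\mu(\lambda)}d\lambda$. It turns $\hat H$ into multiplication by $\lambda$.
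\item Modulo some $\W_\eps$ with $\eps>0$, each $\psi_j(\lambda)$ is a combination of the $q(\nu,t,0)$ with $t\in\R$ and $F_\nu(t)=\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $H$ is not constant, $P_\lambda\ne0$ for all $\lambda$. So Lemma \ref{lemdecay} gives the finite multiplicity and the decay of eigenfunctions. For the rest, we continue the resolvent $R(\lambda)=(\hat H-\lambda)^{-1}$ across the real axis near a point $\lambda_0\in\R\setminus\mathcal T$.

\emph{Step 1: The exponents.} The real exponents of $P_{\lambda_0}$ are of two kinds. Those of the first kind are common zeros of $\alpha_\nu^*$ and $\beta_\nu^*$. They persist with the same multiplicity for $\lambda$ near $\lambda_0$. The others are simple zeros $t_j$ in directions $\nu_j$, with $F_{\nu_j}(t_j)=\lambda_0$, $F_{\nu_j}'(t_j)\ne0$, and $\beta^*_{\nu_j}(t_j)\ne0$. These continue to holomorphic solutions $\zeta_j(\lambda)$ of $F_{\nu_j}(\zeta)=\lambda$. Let $J_\pm$ be the set of $j$ with $\pm F'_{\nu_j}(t_j)>0$.

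By Rouch\'e's theorem, we can choose $0<\eps<d/4$ and a disc $D$ centered at $\lambda_0$ with the following properties. For $\lambda\in D$, the exponents just described are the only ones with $|\im\zeta|\le\eps_\nu$, and $|\im\zeta_j(\lambda)|<\eps/2$. For $\pm\im\lambda>0$, we have $\im\zeta_j(\lambda)>0$ exactly when $j\in J_\pm$.

Put $f_j(\lambda)=q(\nu_j,\zeta_j(\lambda)+ih(\nu_j),0)$. By \eqref{defF} and \eqref{Pq0},
\begin{equation}\label{fj}
(A-\lambda B)f_j\in\W_\eps,\qquad Bf_j-\beta_{\nu_j}(\zeta_j+ih(\nu_j))\,q(\nu_j,\zeta_j,0)\in\W_\eps .
\end{equation}
Both expressions are holomorphic in $\lambda$. By \eqref{adj}, the factor in front of $q$ is nonzero if $D$ is small. If $\im\zeta_j>0$, then $f_j\in\W_h$. Approximating $f_j$ by elements of $\cS$ then shows that $Bf_j$ is in the domain of $\hat H$ and that $\hat HBf_j=Af_j$.

\emph{Step 2: A Fredholm family.} Let $\cG$ be the Hilbert space of all $f$ in the domain of $\hat H$ such that $f,\hat Hf\in\W_\eps$. We claim that $\hat H-\lambda:\cG\to\W_\eps$ is Fredholm for $\lambda\in D$. Its kernel has finite dimension. By Proposition \ref{propF}, for $g$ in a subspace of $\W_\eps$ of finite codimension there is a solution $u\in\W_\eps$ of $P_\lambda u=B^*g$, depending linearly on $g$. This means that $H_B^*u=\lambda u+g$. By Theorem \ref{thmdef}(i), finitely many further linear conditions put $u$ in the domain of $\hat H$. The claim follows.

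Hence
\[
T_\pm(\lambda):\cG\oplus\C^{J_\pm}\to\W_\eps,\qquad (f,c)\mapsto(\hat H-\lambda)f+\sum_{j\in J_\pm}c_j(A-\lambda B)f_j(\lambda),
\]
are holomorphic Fredholm families on $D$.

For $\pm\im\lambda>0$, we have $T_\pm(\lambda)(f,c)=(\hat H-\lambda)(f+\sum c_jBf_j)$. So $T_\pm(\lambda)$ is injective by \eqref{fj} and Lemma \ref{lemq}(c). It is also onto. Indeed, if $g\in\W_\eps$, then $u=R(\lambda)g$ satisfies $P_\lambda u=B^*g$, so $u\in\W_\eps\oplus\cQ$ by Proposition \ref{propA}. Since $u\in L^2(\R)$, only exponents with $\im\zeta>0$ occur. Thus $u=f+\sum_{j\in J_\pm}c_jBf_j$ with $f\in\W_\eps$, and $f\in\cG$ by \eqref{fj}.

A holomorphic Fredholm family on a disc which is invertible at one point has a meromorphic inverse. Therefore
\begin{equation}\label{Rpm}
R_\pm(\lambda)g=f+\sum_{j\in J_\pm}c_jBf_j(\lambda),\qquad (f,c)=T_\pm(\lambda)^{-1}g,
\end{equation}
continues $R(\lambda):\W_\eps\to\W_{-\eps}$ meromorphically from $\pm\im\lambda>0$ to $D$.

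By Stone's formula, away from the poles of $T_\pm^{-1}$ the spectral measure of $g\in\W_\eps$ is $\Omega_\lambda(g,g)\,d\lambda$, where
\begin{equation}\label{Omega}
\Omega_\lambda(g,g')=\frac1{2\pi i}\big\langle(R_+(\lambda)-R_-(\lambda))g,\,g'\big\rangle .
\end{equation}
So the singular spectrum in $D$ is confined to a discrete set. This proves (i).

\emph{Step 3: The multiplicity.} Let $\lambda\in D$ be real and not a pole. The form $\Omega_\lambda$ is nonnegative, and its null space consists of the $g$ with $R_+g=R_-g$. By \eqref{fj} and Lemma \ref{lemq}(c), this equality holds exactly when all $c_j$ in \eqref{Rpm} vanish, that is, when $g\in(\hat H-\lambda)\cG$. Since $T_\pm(\lambda)$ is bijective, this subspace has codimension $|J_\pm|$. Thus $\Omega_\lambda$ has rank $|J_+|=|J_-|=\mu(\lambda)$.

Locally in $\lambda$, choose $\mu(\lambda)$ fixed vectors in $\cS$ which are independent modulo the null space. Orthonormalize them with respect to $\Omega_\lambda$ to get vectors $e_j(\lambda)$, and put $\psi_j=(2\pi i)^{-1}(R_+-R_-)e_j$. Since $P_\lambda R_\pm g=B^*g$, we have $P_\lambda\psi_j=0$, and (iii) follows from \eqref{fj}. Moreover,
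\[
\Omega_\lambda(g,g')=\sum_j\langle g,\psi_j\rangle\langle\psi_j,g'\rangle .
\]
Cover the complement of the exceptional set by countably many disjoint intervals on which these choices are made. Denote the resulting map in (ii) by $\mathcal F$. For Borel sets $I_k$ avoiding the exceptional set, Stone's formula shows that
\[
\sum_k\mathbf 1_{I_k}(\hat H)g_k\mapsto\sum_k\mathbf 1_{I_k}\,\mathcal Fg_k,\qquad g_k\in\cS,
\]
is isometric. It extends to the continuous subspace and intertwines the spectral projections. It is onto, because the images of the fixed vectors form a basis of each fiber.
\end{proof}

\begin{remark}\upshape
If no open edge has normal $(0,\pm1)$, then the $\psi_j$ lie in $\W_\theta$ with $\theta=\eps|z_2|-C|z_1|$. They are then functions holomorphic near the real axis. For the operator \eqref{AW}, the open edges have normals $(\pm1,0)$ and $F_\nu(t)=2\cosh2\pi bt$, so the continuous spectrum is $[2,\infty)$ with multiplicity two. If $H$ is polynomial and $0$ is interior to $\Delta$, then $\mathcal T$ is empty and $\mu=0$. Every self-adjoint extension then has discrete spectrum, whatever the signs of the coefficients.
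\end{remark}

\section{The joint eigenfunction transform}\label{secjoint}

In this section, we start from a joint eigenfunction of two operators and determine to what extent it is the kernel of a unitary transform. The operators $H$ and $\tilde H$ both satisfy Assumption \ref{assH}. They need not be related in any other way.

\subsection{Definition}

\begin{assumption}[The joint eigenfunction]\label{assJ}
Let $I\subset(0,\infty)$ be an open interval. Let $E,\tilde E:I\to\R$ be real-analytic and algebraically independent over $\C$, with $E'\neq0$ on $I$. Assume that $\psi(x,k)$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item For $k\in I$, the function $\psi(\cdot,k)$ is meromorphic, $H\psi=E(k)\psi$, and $\tilde H\psi=\tilde E(k)\psi$.
\item There is an exponential polynomial $C\ne0$ such that $C\psi(\cdot,k)$ is holomorphic and of at most exponential growth in a strip around $\R$ which contains all shifts of $H$ and $\tilde H$.
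\item For real $x$, the function $\psi$ is continuous, and it is holomorphic in $k$ near $I$. Locally uniformly for such complex $k$,
\[
\psi(x,k)=c_\pm(k)e^{2\pi ikx}+c'_\pm(k)e^{-2\pi ikx}+O(e^{-\delta|x|}),\qquad\pm x\ge0,
\]
where $\delta>0$ and $c_\pm,c'_\pm$ are holomorphic and not all zero.
\end{enumerate}
\end{assumption}

The eigenvalues $2\cosh2\pi bk$ and $2\cosh2\pi b^{-1}k$ are algebraically independent when $b^2$ is irrational. So are $e^{-2\pi bk}$ and $e^{-2\pi b^{-1}k}$. One of the two ends in (c) may be confining, with $c=c'=0$. Put
\[
(Uf)(x)=\int_If(k)\psi(x,k)\,dk,\quad f\in C_c^\infty(I),\qquad \rho=\tfrac12\big(|c_+|^2+|c'_+|^2+|c_-|^2+|c_-'|^2\big).
\]

We call $B$ \emph{admissible} for $H$ if $HB\in\cA$ and $P_{E(k)}\psi(\cdot,k)=0$ in $\cS'$ for all $k\in I$. Admissible $B$ exist. Indeed, choose $B$ so that every $a_j(x+ib_j/2)B(x+ib_j)/\bar C(x)$ is an exponential polynomial. For $g\in\cS$,
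\[
\langle\psi,Ag\rangle=\sum_j\int_\R\psi(x)\,a_j(x-\tfrac{ib_j}2)\,\bar B(x-ib_j)\,\bar g(x-ib_j)\,dx .
\]
By (b), the $j$th contour can be moved to $\R+ib_j$. This gives $\langle\psi,Ag\rangle=E\langle\psi,Bg\rangle$. If $H$ is polynomial and $C=1$, then $B=1$ is admissible.

Fix admissible $B$ and $\tilde B$, and let $n_\pm$ and $\tilde n_\pm$ be the deficiency indices of $H_B$ and $\tilde H_{\tilde B}$.

\subsection{Unitarity up to finite rank}

\begin{theorem}[From joint eigenfunctions to unitary transforms]\label{thmjoint}
Suppose that Assumption \ref{assJ} holds. There are linearly independent real-analytic functions $g_1,\dots,g_N:I\to\C$ and signs $\epsilon_i=\pm1$, with
\begin{equation}\label{rank}
N\le\min(n_+,n_-)\cdot\min(\tilde n_+,\tilde n_-)<\infty,
\end{equation}
such that, for all $f,f'\in C_c^\infty(I)$,
\begin{equation}\label{gram}
\langle Uf,Uf'\rangle=\int_If\,\overline{f'}\,\rho\,dk+\sum_{i=1}^N\epsilon_i\Big(\int_Ifg_i\,dk\Big)\overline{\Big(\int_If'g_i\,dk\Big)} .
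\end{equation}
In particular, $N=0$ if one of the two operators is essentially self-adjoint.

If $N=0$ and $n_+=n_-$, then $U$ is unitary from $L^2(I,\rho\,dk)$ onto a reducing subspace of a self-adjoint extension $\hat H$ of $H_B$, and $\hat HU=UE$. If moreover $\mu=1$ on $E(I)\setminus\mathcal T$, this subspace is the whole continuous spectral subspace of $\hat H$ over $E(I)$.
\end{theorem}
\begin{proof}
\emph{Step 1: The boundary forms.} By Assumption \ref{assJ}(c), $Uf\in L^2(\R)$. Inserting the asymptotics on each half-line gives
\[
\langle Uf,Uf'\rangle=\int f\,\overline{f'}\rho\,dk+\mathrm{p.v.}\!\iint G(k,k')f(k)\overline{f'(k')}\,dk\,dk',
\]
where $(k-k')G$ is real-analytic on $I\times I$ and $G(k,k')=\overline{G(k',k)}$.

By admissibility, $H_B^*Uf=U(Ef)$. The hermitian form $-i(\langle H_B^*u,u'\rangle-\langle u,H_B^*u'\rangle)$ has $n_+$ positive and $n_-$ negative squares on the domain of $H_B^*$. Its pullback by $U$ has kernel $-iK$, where
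\[
K=(E(k)-E(k'))\,G(k,k').
\]
So $K$ is an analytic kernel of finite rank. The same holds for $\tilde K=(\tilde E(k)-\tilde E(k'))G$.

\emph{Step 2: $G$ has finite rank.} Let $\mathscr M$ be the field of quotients of real-analytic functions $I\to\C$, and let $\mathscr K=\C(E,\tilde E)\subset\mathscr M$. We regard $\mathscr M\otimes_\C\mathscr M$ as a ring of functions of $(k,k')$. It contains $K$ and $\tilde K$, and it is a free module over $\mathscr K\otimes_\C\mathscr K$.

By algebraic independence, $\mathscr K\otimes_\C\mathscr K$ is a localization of the polynomial ring in the four variables $E(k)$, $\tilde E(k)$, $E(k')$, $\tilde E(k')$. In it, $E(k)-E(k')$ is prime and does not divide $\tilde E(k)-\tilde E(k')$. The identity
\[
(\tilde E(k)-\tilde E(k'))\,K=(E(k)-E(k'))\,\tilde K
\]
therefore shows that $E(k)-E(k')$ divides every coordinate of $K$. Hence $G\in\mathscr M\otimes\mathscr M$.

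Since $G$ is hermitian, $G=\sum_{i=1}^N\epsilon_ig_i(k)\overline{g_i(k')}$ with independent $g_i\in\mathscr M$. Given $k_0\in I$, each $g_i$ is a linear combination of functions $G(\cdot,k')$ with $k'\ne k_0$. So it has no pole at $k_0$. This proves \eqref{gram}.

\emph{Step 3: The bound on $N$.} Let $Y$ be the span of the $g_i$. Let $r$ and $\tilde r$ be the codimensions of $Y$ in $Y+EY$ and in $Y+\tilde EY$. Extend the $g_i$ to a basis of $Y+EY$. In this basis, the kernel $-iK$ has a hermitian matrix of the form $\left(\begin{smallmatrix}*&S^*\\S&0\end{smallmatrix}\right)$, where $S$ has $r$ rows and rank $r$. Such a matrix has at least $r$ positive and $r$ negative eigenvalues. Thus $r\le\min(n_+,n_-)$, and likewise $\tilde r\le\min(\tilde n_+,\tilde n_-)$.

It remains to show that $N\le r\tilde r$. The $\C[E,\tilde E]$-module generated by $Y$ is finitely generated and torsion-free. So it embeds in a free module with a finite basis $(e_l)$. Fix a monomial order, and let $\Lambda$ be the set of leading monomials $E^a\tilde E^{a'}e_l$ of the nonzero elements of $Y$. Then $|\Lambda|=N$.

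The leading monomials of $Y+EY$ include $\Lambda\cup E\Lambda$. For each pair $(a',l)$ occurring in $\Lambda$, the set $E\Lambda$ contains a monomial with that pair which is not in $\Lambda$. So at most $r$ pairs $(a',l)$ occur. Similarly, at most $\tilde r$ pairs $(a,l)$ occur. A monomial is determined by its two pairs, so $N\le r\tilde r$.

\emph{Step 4: The case $N=0$.} Now $U$ is isometric and $K=0$. So $H_B^*$ is symmetric on $B\cS+UC_c^\infty(I)$. If $n_+=n_-$, this restriction has a self-adjoint extension $\hat H$. For nonreal $\lambda$ we have $(\hat H-\lambda)^{-1}Uf=U((E-\lambda)^{-1}f)$, so the range of $U$ reduces $\hat H$. On it, $\hat H$ has absolutely continuous spectrum of multiplicity one over $E(I)$, because $\rho>0$ almost everywhere. The last claim now follows from Theorem \ref{thmexp}.
\end{proof}

\subsection{An example}
The finite rank term cannot be omitted. We show this with a reflectionless operator of the type studied in \cite{R0}. Let $b^2$ be irrational, $T=e^{ib\partial}$, and
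\[
\gamma(x)=\frac{\cosh\pi b(x-ib/2)}{\cosh\pi b(x+ib/2)},\qquad \psi(x,k)=\big(T^{-1/2}-\gamma T^{1/2}\big)e^{2\pi ikx}.
\]
The operator $D=T^{-1/2}-\gamma T^{1/2}$ satisfies $D^*D=T+T^{-1}-2\cos\pi b^2$, and $\gamma$ has period $i/b$. So Assumption \ref{assJ} holds on $I=(0,\infty)$ with
\[
H=DD^*,\quad E=2\cosh2\pi bk-2\cos\pi b^2,\qquad \tilde H=e^{i\partial/b}+e^{-i\partial/b},\quad\tilde E=2\cosh2\pi b^{-1}k.
\]
Write $b^2=2n+\vartheta$ with $n\in\Z$ and $|\vartheta|<1$. Then $\gamma=\cos\pi b^2-i\sin(\pi b^2)\tanh(\pi bx+i\pi\vartheta/2)$. Using $\int\tanh(\pi bx)e^{2\pi i\xi x}dx=i/(b\sinh(\pi\xi/b))$ for $\xi\neq0$, we find
\[
G(k,k')=\frac{2\sin\pi b^2}{b}\,\frac{\sinh(2\pi n(k-k')/b)}{\sinh(\pi(k-k')/b)} .
\]
This kernel has rank $N=2n$. For $b>1$, no rescaling of $\psi$ by a function of $k$ makes $U$ an isometry. There is no conflict with \eqref{rank}: the poles of $\psi$ prevent $\tilde B=1$ from being admissible.

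\section{An application: Modular duality}\label{secmod}

In this section, we show that joint eigenfunctions exist for a class of polygons which includes the sixteen reflexive ones. No integral representation is needed.

\begin{assumption}[Modular pairs]\label{assM}
Let $\Pi\ni0$ be a convex lattice polygon with nonempty interior. Assume that each edge either passes through $0$ or has lattice distance one from it. Let
\[
H=\sum_{m\in\Pi\cap\Z^2}c_mX^{bm},\qquad\tilde H=\sum_{m\in\Pi\cap\Z^2}\tilde c_mX^{m/b}
\]
have real coefficients. For each edge at distance one, with lattice points $v,v+e,\dots,v+le$ in counterclockwise order, assume that there are $c,y_1,\dots,y_l>0$ with
\[
\sum_jc_{v+je}Y^j=c\prod_{j=1}^l(1+y_jY),\qquad\sum_j\tilde c_{v+je}Y^j=c^{1/b^2}\prod_{j=1}^l(1+y_j^{1/b^2}Y).
\]
\end{assumption}

The assumption is symmetric under $(b,H)\leftrightarrow(b^{-1},\tilde H)$, so we may suppose that $b\le1$.

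\begin{theorem}[Modular duality]\label{thmmod}
Suppose that Assumption \ref{assM} holds and that $b\le1$. Then $H$ is essentially self-adjoint on $\cS$. Its eigenfunctions and the $\psi_j(\lambda)$ of Theorem \ref{thmexp} can be chosen to be eigenfunctions of $\tilde H$ in $\cS'$ as well, with real eigenvalues. If $0$ is interior to $\Pi$, then $L^2(\R)$ has an orthonormal basis of joint eigenfunctions of $H$ and $\tilde H$.
\end{theorem}
\begin{proof}
Let $h$ and $\tilde h=h/b^2\ge h$ be the support functions of $b\Pi$ and $b^{-1}\Pi$. Put $\theta=(h+\tilde h)/2$. For an edge at distance one we have $h(\nu)=b/|e|$. With $t_j=-\log y_j/(2\pi b|e|)$, the zeros of $s_\nu$ and of $\tilde s_\nu$ are, respectively,
\begin{equation}\label{zeros}
t_j+i(n+\tfrac12)\tilde h(\nu)\qquad\text{and}\qquad t_j+i(n+\tfrac12)h(\nu),\qquad n\in\Z.
\end{equation}
Hence $Z=0$, and $H$ is essentially self-adjoint by Theorem \ref{thmdef}. The exponents of $H-\lambda$ on such an edge are $t_j+i\theta(\nu)+in\tilde h(\nu)$. Those with $n=0$, namely $t_j+i\theta(\nu)$, are also exponents of $\tilde H$, with the same multiplicities.

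Let $g\in\cS$, let $\lambda$ be nonreal, and let $\eps>0$ be small. By Lemma \ref{lemdecay}, $u=R(\lambda)g\in\W_\eps$. Apply Proposition \ref{propA} to $H-\lambda$ with the weights $\eps\le\theta+\eps$. They agree at the normals of the edges through $0$. On the other edges, only the exponents with $n=0$ lie between them. So $u\in\W_{\theta+\eps}\oplus\cQ$, where $\cQ$ is built from exponents of $\tilde H$. By \eqref{Pq} for $\tilde H$,
\[
\tilde Hu\in\W_{\theta-\tilde h+\eps}.
\]
The operators $H$ and $\tilde H$ commute in $\cA$, so $(H-\lambda)\tilde Hu=\tilde Hg\in\cS$. No exponent of $H-\lambda$ lies between the weights $\theta-\tilde h+\eps\le\eps$. By Proposition \ref{propA} again, $\tilde Hu\in\W_\eps\subset L^2(\R)$. Since $H$ is essentially self-adjoint, $\tilde Hu=R(\lambda)\tilde Hg$. Thus
\[
\langle R(\lambda)\tilde Hg,g'\rangle=\langle R(\lambda)g,\tilde Hg'\rangle,\qquad g,g'\in\cS .
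\]

Let $\lambda$ approach the real axis. It follows that $\tilde H$ is symmetric on $\cS$ with respect to each form \eqref{Omega}, and with respect to the form of each eigenprojection of $\hat H$. These forms are nonnegative and have finite rank. So $\tilde H$ induces a hermitian matrix on the quotient of $\cS$ by the null space, and we diagonalize it, measurably in $\lambda$. If $0$ is interior to $\Pi$, there is no continuous spectrum, which gives the last claim.
\end{proof}

For arbitrary $b>0$, Theorem \ref{thmdef} and \eqref{zeros} give $n_\pm=LN_b$ for the operator $H$. Here $L$ is the total lattice length of the edges at distance one, and $N_b$ is the number of odd positive integers less than $b^2$. The following operators satisfy Assumption \ref{assM}. The first and third belong to the scheme of \cite{LR}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|c}
\text{name}&H&n_\pm&\text{continuous spectrum}\\\hline
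\tilde H_{\mathcal Q}&X^{(0,-b)}+X^{(0,b)}+X^{(b,b)}&2N_b&[2,\infty),\ \text{simple}\\
\text{local }\mathbb P^2&X^{(b,0)}+X^{(0,b)}+X^{(-b,-b)}&3N_b&\text{none}\\
e^{-\pi Qx}\tilde H_{\mathcal S}\,e^{\pi Qx}&\text{see \eqref{HS}}&4N_b&[2,\infty),\ \text{simple}
\end{array}
\]
In the last row $Q=b+b^{-1}$, and the operator is
\begin{equation}\label{HS}
e^{-2\pi b(\theta_0+\theta_t)}X^{(0,-b)}+e^{2\pi b(\theta_0+\theta_t)}X^{(0,b)}+e^{-2\pi b\theta_0}X^{(b,-b)}+2\cosh(2\pi b\theta_0)X^{(b,0)}+e^{2\pi b\theta_0}X^{(b,b)} .
\end{equation}

\begin{remark}\upshape
The operator $X^{(0,-b)}+X^{(0,b)}+X^{(b,0)}$ also has $n_\pm=2N_b$. In \cite{FT} it is stated to be essentially self-adjoint on a subspace of $\cS$, with no restriction on $b$. For $b>1$ that statement needs correction, and the expansion in \cite{FT} then describes one particular extension. This can be checked directly. Take the scattering solution of \cite[Lemma 4.1]{FT} at a nonreal eigenvalue and multiply it by the $ib$-periodic function $e^{2\pi x/b}$. The estimates of that lemma show that the product is square integrable when $b>1$.
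\end{remark}

\section{Perspectives}\label{secpersp}

\subsection{Relations to other areas}
Theorem \ref{thmdef} decides when the quantization of a mirror curve with real coefficients is unambiguous on $\cS$. Otherwise it leaves either no self-adjoint extension or a family of them parametrized by a finite-dimensional unitary group. It would be interesting to know which extension the spectral determinant of \cite{GHM} selects when the coefficients have mixed signs.

\subsection{Outlook}
We have not determined when \eqref{rank} is an equality, or whether $N=0$ for all entire joint eigenfunctions of polynomial operators. Theorem \ref{thmmod} does not cover edges at lattice distance two, although these occur in \cite{LR} for special coefficients. Finally, in several variables the edges must be replaced by the faces of a Newton polytope. The model operators $P_\nu$ are then no longer Fourier multipliers, and an induction on the dimension seems necessary.

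\end{document}
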